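\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{cite}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PG}{\mathbb{P}_G}
\newcommand{\Ct}{\widetilde{C}}

\begin{document}

\begin{center}
{\LARGE From Instantons on the Four-Torus\\[2mm] to the Gluino Condensate}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We evaluate exactly the multi-instanton integrals for the higher-order gluino condensates of pure $\mathcal N=1$ Yang-Mills theory on a generic flat four-torus. The result holds for every simple gauge group, every 't~Hooft twist and every instanton number $k>1$, and for $\mathsf{SU}(N)$ in every sector that contains instantons. It obeys cluster decomposition exactly.
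\end{abstract}

\section{Introduction}

The lecture notes \cite{notes} derive the gluino condensate for $\mathsf{SU}(2)$ from one instanton in a Higgsed theory, and quote its value for $\mathsf{SU}(N)$. The method extends to the classical groups \cite{wci}, and the value for all simple groups was obtained from monopoles on $\RR^3\times S^1$ \cite{dhk}.

Much less is known about the multi-instanton integrals of the pure theory, which should give the powers of the condensate. On $\RR^4$ they give a wrong value and violate cluster decomposition \cite{hklm}. On a small four-torus the coupling is weak, and there the strongest result we know is that of Anber and Poppitz \cite{ap}. They treat $\mathsf{SU}(N)$ with one family of twists and instanton number $n/N<1$, where $\gcd(n,N)=1$. Recent calculations on other backgrounds \cite{recent} also concern unitary groups.

Here we compute the torus integrals for all simple groups, all twists and arbitrarily large instanton number. This includes the exceptional groups, for which no ADHM construction is known. The value of the condensate that comes out is the known one. The new result is a closed formula for the volume of the instanton moduli space, Eq.~(\ref{volume}), and the exact factorisation of the integrals that it implies.

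A formula of this shape is suggested by Witten's relation between gluino condensation and Donaldson invariants \cite{witten94}. Our main tool is the fibration of the moduli space by Prym varieties, due to Friedman, Morgan and Witten and to Donagi \cite{fmw}. For $\mathsf{SU}(N)$, closely related intersection numbers are known for sheaves on Abelian surfaces \cite{sheaves}, and that case of the formula could presumably be extracted from them as well.

\section{Geometric Preliminaries}

\subsection{Groups, Tori and Twists}

Let $G$ be compact, simple and simply connected, with rank $r$, centre $Z$, Cartan subalgebra $\ft$, Weyl group $W$ and coroot lattice $Q\subset\ft$. The invariant form $(x,y)=\tr xy$ is normalised so that long roots have $\alpha^2=2$. The dual lattice $Q^*$ is the weight lattice. Let $\alpha_1,\dots,\alpha_r$ be the simple roots and $\alpha_0$ the lowest root. The dual Kac labels $m_i$ are defined by $\sum_i m_i\alpha_i^\vee=0$ and $m_0=1$. We put
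\begin{align}\label{cG}
h&=\sum_{i=0}^r m_i\,, & c_G&=\prod_{i=0}^r\left(\frac{m_i\alpha_i^2}{2}\right)^{-m_i/h}.
\end{align}
Thus $h$ is the dual Coxeter number. The values are listed in the appendix.

Spacetime is an oriented flat four-torus $X$ of volume $V$. We call its metric \emph{generic} if no nonzero constant anti-self-dual two-form has integer periods. Almost all flat metrics are generic. A rectangular torus is generic if $L_1L_2/L_3L_4$ and the two similar ratios are irrational.

A bundle with twist $\nu\in H^2(X,Z)$ has $G$-valued transition functions whose triple products equal a fixed $Z$-valued cocycle representing $\nu$ \cite{thooft}. Gauge transformations are $G$-valued, and the adjoint bundle $\ad P$ is an ordinary vector bundle. Since $G$ is 2-connected with $\pi_3(G)=\ZZ$, such bundles are classified by their instanton number $k$, which runs through a coset of $\ZZ$ determined by $\nu$.

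\subsection{Instanton Moduli Spaces}

We take instantons to be anti-self-dual, with $k>0$. Let $\M=\M_{k,\nu}$ be the moduli space of irreducible instantons, meaning those with finite stabiliser. It is a hyperk\"ahler orbifold of real dimension $4n$ \cite{dk}, where
\begin{align}\label{metric}
n&=hk\,, & \|a\|^2&=\int_X\d^4x\,\tr a_\mu a_\mu\,.
\end{align}
The path integral is divided by the whole gauge group. Accordingly, $\Vol\M$ denotes the orbifold volume, in which each point is weighted with the inverse order of its stabiliser.

Choose complex coordinates on $X$ with $\d s^2=|\d z|^2+|\d w|^2$. A holomorphic $G_\CC$-bundle $P$ is \emph{stable} (\emph{semistable}) if $\deg\fq<0$ ($\deg\fq\le0$) for every saturated subsheaf $\fq\subset\ad P$ that is a bundle of maximal parabolic subalgebras outside a finite set. If $P$ is semistable, so is $\ad P$. The Kobayashi--Hitchin correspondence identifies $\M$, as a complex orbifold, with the moduli space of stable bundles \cite{kh}.

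The tangent space $H^1(X,\ad P)$ carries the holomorphic symplectic form
\begin{align}\label{sigma}
\sigma(a,b)=\int_X\tr(a\wedge b)\wedge\d z\wedge\d w
=4\int_X\d^4x\,\tr\left(a_{\bar z}b_{\bar w}-a_{\bar w}b_{\bar z}\right).
\end{align}
On harmonic representatives $\|a\|^2=4\int(|a_{\bar z}|^2+|a_{\bar w}|^2)$. The map $(a_{\bar z},a_{\bar w})\mapsto(-a_{\bar w}^\dagger,a_{\bar z}^\dagger)$ preserves harmonic forms, so $\sigma$ takes its standard form in a unitary basis. In holomorphic coordinates $t_j$ we therefore have
\begin{align}\label{pfaffian}
\d\!\Vol=|\operatorname{Pf}\sigma|^2\prod_{j=1}^{2n}\d\!\operatorname{Re}t_j\;\d\!\operatorname{Im}t_j\,.
\end{align}
The volume can thus be found without solving the self-duality equations.

\subsection{Bundles on an Elliptic Curve}\label{elliptic}

Let $E$ be an elliptic curve and $\Bun_G$ the stack of holomorphic $G_\CC$-bundles on it. The flat Cartan connections $\d+2\pi\i\beta$ form the torus
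\begin{align}
Y&=H^1(E,\ft)/H^1(E,Q)\,, & \omega_Y(\beta,\beta')&=\int_E\tr\beta\wedge\beta'\,.
\end{align}
A root $\alpha$ assigns to $y\in Y$ a line bundle $\alpha(y)\in\widehat E=\Pic^0E$. We need two known facts.

\paragraph{Theta functions \cite{theta}.}
The Picard group of $\Bun_G$ is generated by a line bundle $\Theta$ whose pull-back to $Y$ has Chern form $\omega_Y$. The determinant of the cohomology of the adjoint bundle is $\Theta^{-2h}$. Pull-back gives an isomorphism
\begin{align}\label{looijenga}
\bigoplus_{m\ge0}H^0(\Bun_G,\Theta^m)=\bigoplus_{m\ge0}H^0(Y,\Theta^m)^W=\CC[s_0,\dots,s_r]\,,\qquad\deg s_i=m_i\,.
\end{align}
The common zeros of the $s_i$ are exactly the unstable bundles. A semistable bundle thus defines a point $[y]$ of the weighted projective space $\PG=Y/W$, and the Jordan--H\"older factors of its adjoint bundle are $\cO$ and the $\alpha(y)$.

\paragraph{Local model \cite{slice}.}
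The automorphism group $G_y$ of the bundle $y\in Y$ has Lie algebra $\mathfrak g_y=\ft_\CC\oplus\bigoplus_{\alpha(y)=0}\mathfrak g_\alpha$. It is connected if the stabiliser of $y$ in $W$ is generated by the reflections in these roots. Consider the family $\bar\partial_y+x\,\d\bar w$ with $x\in\mathfrak g_y$. It identifies an invariant neighbourhood of $0\in\mathfrak g_y$, modulo $G_y$, with the semistable bundles over a neighbourhood of $[y]$ in $\PG$. This identification includes families and automorphisms.

\medskip
Let $\PG^\circ\subset\PG$ be the set of points over which $\CC^*$ acts freely on the cone $\CC^{r+1}$ and for which the stabiliser of $y$ in $W$ is either trivial or generated by one reflection. Its complement has codimension at least two. Indeed, any $r$ of the labels $m_i$ have greatest common divisor one, and among the nontrivial elements of $W$ only reflections fix a divisor.

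The points of $\PG^\circ$ fixed by a reflection form a smooth divisor $\Delta$. There $\alpha(y)=0$ for the corresponding root, because $\alpha^\vee$ is primitive in $Q$. So over $\PG^\circ$ the group $G_y$ is connected, with $\mathfrak g_y=\ker\alpha\oplus\mathfrak{sl}_2$ on $\Delta$ and $\mathfrak g_y=\ft_\CC$ elsewhere.

\section{Super-Yang-Mills Theory on the Torus}

\subsection{Higher-Order Condensates}

\subsubsection{Instanton Measure}

The Euclidean action and the gluino bilinear at zero momentum are
\begin{align}
I&=\frac1{g^2}\int\d^4x\,\tr\left(\tfrac12G_{\mu\nu}G_{\mu\nu}+2\bar\lambda\bar\sigma_\mu D_\mu\lambda\right)-\i\vartheta k\,,\\
S&=\frac1{16\pi^2V}\int\d^4x\,\tr\lambda^\alpha\lambda_\alpha\,.
\end{align}
An irreducible instanton has $2n$ zero modes of $\lambda$ and none of $\bar\lambda$, so it contributes to $S^n$. We use the standard measure \cite{calculus}, with Pauli--Villars mass $M$. The nonzero modes cancel. Each bosonic zero mode, normalised by Eq.~(\ref{metric}), gives a factor $M/\sqrt{\pi g^2}$. The Berezin integral of $(g^{-2}\int\tr\lambda\lambda)^n$ is $n!\,M^{-n}$, which also fixes the sign convention. The unnormalised instanton integral is therefore
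\begin{align}\label{measure}
\langle S^n\rangle_{k,\nu}&=n!\left(\frac{\Lambda^3}{16\pi^4V}\right)^{\!n}\Vol\M_{k,\nu}\,,
&\Lambda^3&=\frac{M^3}{g^2}\exp\left\{-\frac{8\pi^2}{hg^2}+\frac{\i\vartheta}{h}\right\}.
\end{align}

\subsubsection{The Result}

We state the result here and prove it in Section~\ref{calc}.

\paragraph{Theorem.}
\emph{Let $X$ be a generic flat four-torus, $G$ any simple simply connected group and $\nu$ any twist. For every instanton number $k>1$ allowed by $\nu$, and with $n=hk$,}
\begin{align}\label{volume}
\Vol\M_{k,\nu}=h\,\frac{\left(16\pi^4c_GV\right)^n}{n!}\,.
\end{align}
\emph{Equivalently,}
\begin{align}\label{condensate}
\langle S^n\rangle_{k,\nu}=h\left(c_G\Lambda^3\right)^n.
\end{align}
\emph{For $G=\mathsf{SU}(N)$ the same holds for all allowed $k>0$, except for $k=1$, $\nu=0$.}

\medskip
The exception is necessary, since there is no untwisted $\mathsf{SU}(N)$ instanton of charge one on a torus \cite{bvb}.

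The calculation of \cite{ap}, which expands around solutions of constant field strength, gives an independent check. In the sectors treated there it yields $N^2\Lambda^{3n}$. Every irreducible $\mathsf{SU}(N)$ instanton has stabiliser $\ZZ_N$, so this is what Eq.~(\ref{condensate}) becomes if points are counted with weight $1$ instead of $1/N$. With the orbifold weight the prefactor is $h$, which is the Witten index \cite{index}.

\subsubsection{Counting the {\boldmath$h$} Vacua}

To pass to infinite volume we need two physical assumptions, which are used only in this subsection. The first is that for $k>1$ the chiral correlator equals the integral (\ref{measure}), with no additional term from pointlike or reducible instantons. The second is that at large $V$ the path integral is a sum over finitely many clustering vacua, with weights $\epsilon_j$ and condensates $S_j$.

For $\nu=0$ and all $n>h$ we then have
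\begin{align}
\sum_j\epsilon_jS_j^{\,n}=\sum_{j=0}^{h-1}\left(c_G\Lambda^3e^{2\pi\i j/h}\right)^n.
\end{align}
This is Eq.~(\ref{condensate}) if $h$ divides $n$, and otherwise both sides vanish. Distinct geometric sequences are linearly independent. Hence the nonzero condensates that occur with nonzero total weight are exactly
\begin{align}\label{vacua}
\frac{\langle\tr\lambda\lambda\rangle}{16\pi^2}=c_G\Lambda^3e^{2\pi\i j/h}\,,\qquad j=0,\dots,h-1\,,
\end{align}
and each has weight one. The Witten index was not needed as an input.

Eq.~(\ref{vacua}) agrees with \cite{dhk} for every group. For $\mathsf{SU}(N)$ it gives $|\langle\lambda^a\lambda^a\rangle|=32\pi^2|\Lambda|^3$. This is the value quoted in \cite{notes}, after the change of scale convention $|\Lambda|^3\to3N\Lambda^3/16\pi^2$.

\subsection{Calculation of the Volume}\label{calc}

The proof has the following steps.
\begin{itemize}\setlength{\itemsep}{0cm}
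\item Change the shape of the torus. The volume is the same for all generic shapes, so we may take $X=E\times C$ with $E$ small.
\item Restrict the bundle to the fibres $E$. This maps $\M$ to a compact base $B$ of half the dimension.
\item Describe the bundles over a dense open set $B^\circ\subset B$. They form unions of tori, they are all stable, and the other instantons have measure zero.
\item Split the measure into fibre and base. The fibre supplies the root lengths in $c_G$, and the base supplies the labels $m_i$ and the factor $h$.
\end{itemize}
The condition $k>1$ is used only to show that $B^\circ$ is not empty. At the end we remove it for $\mathsf{SU}(N)$.

\subsubsection{Changing the Shape of the Torus}\label{shape}

We adapt the argument with generic twistor lines that is familiar from K3 surfaces \cite{k3}. Flat metrics of volume $V$ correspond to positive three-planes $H^+$ in $H^2(X,\RR)\cong\RR^{3,3}$. An oriented two-plane $\Pi\subset H^+$ defines a compatible complex structure, with $\Pi$ spanned by the real and imaginary parts of $\d z\wedge\d w$.

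Call a vector or a subspace generic if no nonzero integral class is orthogonal to it. A real vector space is not a countable union of proper subspaces. So a subspace is generic if and only if it contains a generic vector, and in that case such vectors are dense in it.

Suppose that two metrics share a generic $\Pi$. In the corresponding complex structure there is no nonzero integral $(1,1)$-class. All degrees then vanish, and stability does not depend on the metric. The form $\d z\wedge\d w$ is fixed up to a phase by $\Pi$ and $V$. By Eq.~(\ref{pfaffian}), the two moduli spaces have the same volume.

Now fix any positive three-plane and a basis of it. Two generic three-planes close to it have bases of generic vectors close to this basis. Exchange the basis vectors one at a time. All intermediate three-planes are positive, and consecutive ones share a generic two-plane. So every metric has a neighbourhood in which all generic metrics give the same volume. Generic metrics are dense in a connected space, so $\Vol\M$ has one value on all of them.

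Next we choose a convenient metric. Regard $\nu$ as an alternating $Z$-valued form on $\ZZ^4$. Pick a primitive vector $e_1$, with $\nu(e_1,\cdot)\ne0$ if $\nu\ne0$. Every subgroup of $Z$ has at most two generators. By the Smith normal form, the kernel of $\nu(e_1,\cdot):\ZZ^4/\ZZ e_1\to Z$ contains a primitive vector $e_2$. Taking $e_1,e_2$ as the periods of $E$, we get
\begin{align}
X&=E\times C\,, & \nu|_E&=0\,.
\end{align}
We use coordinates $w$ on $E$ and $z$ on $C$, and write $\pi:X\to C$ for the projection. Let $E$ and $C$ be non-isogenous elliptic curves whose areas have a large irrational ratio $R=A_C/A_E$. The integral $(1,1)$-classes are then $p[C]+q[E]$, with
\begin{align}\label{degree}
\deg\left(p[C]+q[E]\right)&=A_E(pR+q)\,, & \left(p[C]+q[E]\right)^2&=2pq\,.
\end{align}
No nonzero class has degree zero, so this metric is generic.

\subsubsection{The Base}

Take a good cover of $C$ by discs $C_i$. Since $\nu|_E=0$, a twisted bundle $P$ consists of ordinary bundles $P_i$ on $E\times C_i$, glued by isomorphisms $P_i\cong P_j\otimes\zeta_{ij}$. Here the $\zeta_{ij}$ are fixed flat $Z$-bundles on $E$, with fixed identifications on triple overlaps.

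Tensoring with a flat $Z$-bundle acts on $Y$ by a translation that commutes with $W$, and it preserves $\Theta$. Its lift to $\Theta$ is unique up to a constant. We require the lift to preserve the Hermitean metric on $\Theta\to Y$ with Chern form $\omega_Y$. These lifts form a compact group. We can therefore choose the generators in Eq.~(\ref{looijenga}) so that the cone is a sum of unitary representations,
\begin{align}
\CC^{r+1}&=\bigoplus_mU_m\,, & r_m=\dim U_m&=\#\{i:m_i=m\}\,.
\end{align}

The line bundles $P_i^*\Theta$ on the $C_i$ glue up to constant phases on triple overlaps, and these phases do not depend on $P$. We call such an object a twisted line bundle $L$. It has a degree, defined by the curvature of a Hermitean metric. Twisted line bundles exist because $H^2(C,\cO^*)=0$, and any two differ by an ordinary line bundle. If $L$ comes from $P$, the Riemann--Roch theorem gives
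\begin{align}\label{degL}
2h\deg L=-\deg\det R\pi_*\ad P=-\mathrm{ch}_2(\ad P)=2hk\,.
\end{align}

Evaluating the $s_i$ on the fibres of $P$ gives a holomorphic section $s$ of
\begin{align}
\U(L)=\bigoplus_mL^m\otimes U_m\,.
\end{align}
The $U_m$ are glued by the lifts of the $\zeta_{ij}$, so the phases cancel and $\U(L)$ is an ordinary vector bundle. Its $m$-th summand is unitarily projectively flat, hence semistable, with slope $mk>0$. On an elliptic curve this implies
\begin{align}\label{sections}
H^1(C,\U(L))&=0\,, & \dim H^0(C,L^m\otimes U_m)&=r_mmk\,.
\end{align}
Let $B$ be the space of pairs $(L,s)$ with $\deg L=k$ and $s\ne0$, up to isomorphism. It is a bundle of weighted projective spaces over a copy of $\Pic^0C$. It is thus a compact orbifold of complex dimension $\sum_mr_mmk=n$.

For large $R$ every instanton has $s\ne0$. Indeed, its curvature $F$ satisfies $\int_E|F|^2\le c_1k/A_C$ on some fibre. If $\ad P$ had a subbundle of positive degree on that fibre, the Chern--Weil formula would give
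\begin{align*}
1\le c_2\int_E|F|\le c_2\,(c_1k/R)^{1/2},
\end{align*}
with constants depending only on $G$. This fails for large $R$. We obtain a holomorphic map
\begin{align}
\Phi:\M\to B\,,\qquad P\mapsto(L,s)\,.
\end{align}

Call $(L,s)$ \emph{good} if $s$ has no zeros and the resulting maps $f:C_i\to\PG$ lie in $\PG^\circ$ and are transversal to $\Delta$. The good pairs form the complement $B^\circ$ of a closed analytic subset of $B$. A good pair is determined by $f$, since $\CC^*$ acts freely over $\PG^\circ$. The tangent space of $B^\circ$ is $H^0(C,f^*T\PG)$.

If $k>1$, all slopes exceed one and $\U(L)$ is generated by its sections. The evaluation map from $H^0(\U(L))\times C$ to the total space of $\U(L)$ is then a submersion. By Sard's theorem, almost every section avoids the loci of codimension at least two and is transversal to $\Delta$. So $B^\circ$ is not empty, and hence it is dense.

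\subsubsection{Bundles over a Good Point}

Fix a good $f$, meeting $\Delta$ at the points $z_l$. Pulling back $Y\to\PG$ gives a smooth $W$-cover $\Ct\to C$, the cameral cover. It defines a local system $\mathcal Q$ with fibre $Q$ on the complement of the $z_l$. The monodromy around $z_l$ is the reflection in a root $\alpha_l$. We write $\iota_*\mathcal Q$ for the direct image of $\mathcal Q$ on $C$.

Away from the $z_l$, the local model shows that a bundle with map $f$ exists locally and is locally unique. Near $z_l$ such a bundle is given by a holomorphic function $x_0(z)+x_1(z)$ with values in $\ker\alpha_l\oplus\mathfrak{sl}_2$, and $f$ prescribes $x_0$ and $t=-\det x_1$. By transversality $t$ has a simple zero, so $x_1(z_l)\ne0$. Choosing a cyclic vector, we can conjugate $x_1$ to
\begin{align}\label{companion}
x_1=\begin{pmatrix}0&1\\t&0\end{pmatrix}.
\end{align}
So here too the bundle exists and is locally unique.

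The automorphisms form the centraliser of $x_0+x_1$, which is Abelian. They therefore glue to a sheaf of Abelian groups $\J$ on $C$. Its Lie algebra $\fj$ is spanned locally by $\ker\alpha_l$ and $x_1$. The eigenvalues of $x_1$ are $\pm\sqrt t$, and $\sqrt t$ is a coordinate on $\Ct$. Hence $\fj$ is the sheaf of $W$-equivariant holomorphic functions $\Ct\to\ft_\CC$. Taking the kernel and cokernel of $\ad x_1$ shows that, for any bundle $P$ with map $f$,
\begin{align}\label{directimages}
\pi_*\ad P&=\fj\,, & R^1\pi_*\ad P&=\fj^*=f^*T\PG\,.
\end{align}
By the Euler sequence, $f^*T\PG$ is a quotient of $\U(L)$. Eq.~(\ref{sections}) and Serre duality then give
\begin{align}\label{noinvariants}
H^0(C,\fj)=0\,.
\end{align}
In particular, the monodromy fixes no nonzero vector of $\ft$.

At $z_l$ the centraliser is the product of $\CC$ and the kernel of the character $\alpha_l$ of the maximal torus. It has $e_l$ components, where $\alpha_l(Q)=e_l\ZZ$. A germ of $\J$ whose value lies in the identity component has a logarithm. So we have an exact sequence
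\begin{align}\label{exponential}
0\longrightarrow\iota_*\mathcal Q\longrightarrow\fj\xrightarrow{\ \exp2\pi\i\ }\J\longrightarrow\bigoplus_l(\ZZ/e_l)_{z_l}\longrightarrow0\,.
\end{align}
It shows that $H^2(C,\J)=0$, since $H^2(C,\fj)$ and $H^3(C,\iota_*\mathcal Q)$ vanish. The obstruction to gluing the local bundles lies in $H^2(C,\J)$. Hence twisted bundles with map $f$ exist. Their isomorphism classes form a torsor under $H^1(C,\J)$, and each has automorphism group $H^0(C,\J)$.

This construction applies to every twisted line bundle of degree greater than one. By Eq.~(\ref{degL}), the possible degrees of $L$ are thus exactly the instanton numbers allowed by $\nu$. In particular, $B$ is not empty for any allowed $k>0$.

\subsubsection{These Bundles Are Stable}

Let $P$ lie over a good point. Let $\fq\subset\ad P$ be as in the definition of stability, with $c_1(\fq)=p[C]+q[E]$. Its degree on a fibre is $p$, so $p\le0$.

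Suppose $p=0$. On a general fibre, $\ad P$ is unitarily flat and $\fq$ is a subbundle of degree zero, so $\fq$ is parallel. A maximal parabolic subalgebra determines a unique Hermitean grading element, conjugate to a fundamental coweight. This element is parallel as well, and it lies in $\ft$ because all $\alpha(y)\neq0$. It varies continuously with $z$ in a finite set, so it is fixed by the monodromy. This contradicts Eq.~(\ref{noinvariants}). Hence $p\le-1$.

For fixed $P$ the numbers $q$ are bounded above, since $\ad P$ embeds in a sum of copies of one line bundle. Suppose that $P$ is not stable. By Eq.~(\ref{degree}), $q/|p|$ then attains a maximum $R_1\ge R$ at some $\fq$. For the area ratio $R_1$ the bundle $\ad P$ is semistable and $\fq$ has degree zero. So $\fq$ and $\ad P/\fq$ are semistable, and both have $c_1^2=-2p^2R_1\le-2R_1$. Bogomolov's inequality $\mathrm{ch}_2\le c_1^2/(2\,\mathrm{rank})$ \cite{hl}, applied to both sheaves, gives
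\begin{align*}
-2hk\le-\frac{2R_1}{\dim G}\,.
\end{align*}
This is impossible once $R>hk\dim G$. For such $R$, every bundle over a good point belongs to $\M$.

\subsubsection{The Other Instantons Have Measure Zero}

We first show that $\sigma$ vanishes on any complex submanifold $D$, in a chart of $\M$, on which $\Phi$ is constant.

A flat family $\mathcal F$ of sheaves on an Abelian surface defines Mukai's two-form $\sigma_{\mathcal F}$ on its parameter space \cite{mukai,hl}. This is the trace of the Yoneda product of two Kodaira--Spencer classes. It is additive in short exact sequences of flat families. For the family $\ad P$ it is a nonzero multiple of $\sigma$.

Apply the Fourier--Mukai transform along $E$ to $\ad P$. The transform is an equivalence of derived categories, so it preserves the two-form up to a nonzero factor. Since the general fibre of $\ad P$ is semistable of degree zero, the result is a flat family $\mathcal F$ of sheaves on $\widehat E\times C$. These are supported at the points $(\xi,z)$ for which $H^1(E\times\{z\},\ad P\otimes\xi)\ne0$. By Section~\ref{elliptic}, such points lie over a zero of $s$, or else have $\xi=0$ or $\xi=\alpha(y)$ with $[y]$ given by $s(z)$. So all members of the family are supported on one reduced curve $\Gamma$.

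Filter $\mathcal F$ by the powers of the ideal of $\Gamma$. Map each quotient to the direct image of its pull-back to the normalisation of $\Gamma$. The kernel and cokernel of this map are supported at the singular points of $\Gamma$, and we filter them by the powers of the ideals of these points. Over a dense open subset of $D$, all sheaves in this construction are flat. There $\sigma_{\mathcal F}$ is a signed sum of the two-forms of families pushed forward from a fixed smooth curve or a fixed point. Each of these vanishes, because the Yoneda product factors through an $\mathrm{Ext}^2$ on that curve or point. Hence $\sigma|_D=0$, and so $\dim D\le n$.

Now suppose that the analytic set $\Phi^{-1}(B\setminus B^\circ)$ contains an open set. There $\Phi$ has rank less than $n$. Near a point where the rank is maximal, its fibres are submanifolds of dimension greater than $n$, which we have just excluded. So $\Phi^{-1}(B\setminus B^\circ)$ has measure zero.

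\subsubsection{Splitting the Measure}

Over $B^\circ$, Eq.~(\ref{directimages}) turns the Leray sequence into
\begin{align}
0\longrightarrow H^1(C,\fj)\longrightarrow H^1(X,\ad P)\xrightarrow{\ \d\Phi\ }H^0(C,f^*T\PG)\longrightarrow0\,.
\end{align}
For an invariant form on $\Ct$ we write $\int_C$ for $|W|^{-1}\int_{\Ct}$.

An element on the left is an equivariant antiholomorphic $\ft_\CC$-valued form $u\,\d\bar z$ on $\Ct$. An element on the right is a variation $v\,\d\bar w$ of the flat connection on $E$. Since $\delta\sqrt t=\delta t/2\sqrt t$, these variations correspond exactly to the equivariant holomorphic forms $v\,\d z$ on $\Ct$.

By Eq.~(\ref{sigma}), $\sigma$ vanishes on the left-hand space and pairs it with the right-hand space by $4A_E\int_C\d^2z\,\tr uv$. The norms
\begin{align}\label{norms}
\|u\|^2&=4A_E\int_C\d^2z\,|u|^2\,, & \|v\|^2&=4A_E\int_C\d^2z\,|v|^2
\end{align}
are dual to each other under this pairing. So $|\operatorname{Pf}\sigma|=1$ in a basis made of orthonormal $u$'s and any lifts of orthonormal $v$'s. By Eq.~(\ref{pfaffian}), the measure on $\M$ is exactly the product of the two measures defined by Eq.~(\ref{norms}).

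For the fibre, write $u\,\d\bar z=(2\pi\i\beta)^{0,1}$ with $\beta\in H=H^1(\Ct,\ft)^W$. For the base, let $\mathrm{ev}$ be the locally defined map from the family of cameral covers to $Y$, and let $\omega_C$ be the area form of $C$. The two K\"ahler forms are then
\begin{align}\label{kaehlerforms}
\omega_{\rm fibre}(\beta,\beta')&=4\pi^2A_E\int_C\tr\beta\wedge\beta'\,, &
\omega_{\rm base}&=4\pi^2\int_C\mathrm{ev}^*\omega_Y\wedge\omega_C\,.
\end{align}

\subsubsection{Volume of the Fibre}

We need the volume of $H^1(C,\J)$ divided by $|H^0(C,\J)|$. As for flat connections on a surface \cite{witten91}, it is useful to express it as the torsion of a finite complex.

The fundamental group of $C\setminus\{z_l\}$ has generators $g_1,g_2,\gamma_l$ and the relator $[g_1,g_2]\prod_l\gamma_l$. It acts on $\ft$ through $W$, with
\begin{align}\label{reflection}
(1-\gamma_l)x=(\alpha_l,x)\,\alpha_l^\vee=(\alpha_l^\vee,x)\,\alpha_l\,.
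\end{align}
Let $\Xi\subset\ft$ be an invariant lattice, and choose lattices $N_l$ with $(1-\gamma_l)\Xi\subset N_l\subset\Xi\cap\RR\alpha_l$. They define a complex in degrees $0,1,2$,
\begin{align}
K:\qquad\Xi\longrightarrow\Xi\oplus\Xi\oplus\bigoplus_lN_l\longrightarrow\Xi\,.
\end{align}
The first map has components $1-g_1$, $1-g_2$ and $1-\gamma_l$. The second extends given values on the generators to a crossed homomorphism of the free group and evaluates it on the relator. We use three such complexes $K_0\subset K_1\subset K_2$, with
\begin{align*}
(\Xi,N_l)=(Q,\ZZ e_l\alpha_l^\vee)\,,\qquad(Q,\ZZ\alpha_l^\vee)\,,\qquad(Q^*,\ZZ\alpha_l)\,.
\end{align*}
In $K_0$ and $K_2$ we have $N_l=(1-\gamma_l)\Xi$. These are the usual complexes for parabolic cohomology, and $K_0$ computes $H^*(C,\iota_*\mathcal Q)$. Over $\RR$ the three complexes coincide, and by Eq.~(\ref{noinvariants}) their only cohomology is $H$ in degree one.

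Give $H$ the Liouville measure of the form $\int_C\tr\beta\wedge\beta'$. Let $\operatorname{covol}H^1(K)$ be the covolume of the image of $H^1(K)$ in $H$, and put
\begin{align}
\tau(K)=\operatorname{covol}H^1(K)\cdot\frac{|H^2(K)|}{|H^1(K)_{\rm tors}|}\,.
\end{align}
For $K\subset K'$, the long exact sequence shows that $\tau(K)/\tau(K')$ is the order of the middle term of $K'/K$ divided by the orders of its two outer terms. The factors $[\Xi':\Xi]$ cancel, and we get
\begin{align}\label{ratios}
\tau(K_0)&=\tau(K_1)\prod_le_l\,, & \tau(K_1)&=\tau(K_2)\prod_l\frac2{\alpha_l^2}\,.
\end{align}

Let $\J^0\subset\J$ be the image of the exponential in Eq.~(\ref{exponential}). Then $H^0(\J^0)=H^1(K_0)_{\rm tors}$, and $H^1(\J^0)$ consists of $|H^2(K_0)|$ copies of the torus $H/H^1(K_0)$. Passing from $\J^0$ to $\J$ divides $\Vol H^1/|H^0|$ by $\prod_le_l$. The fibre of $\Phi$ therefore has orbifold volume $(4\pi^2A_E)^n\,\tau(K_1)$.

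We claim that
\begin{align}\label{duality}
\tau(K_1)\,\tau(K_2)=1\,.
\end{align}
Let $C'$ be $C$ with small discs around the $z_l$ removed. Since $\alpha_l^\vee$ is primitive in $Q$, the image of $H^1(K_1)$ consists of all those classes from $H^1(C',\mathcal Q)$ that lie in $H$. The image of $H^1(K_2)$ is the image of $H^1(C',\partial C';\mathcal Q^*)$. By Poincar\'e--Lefschetz duality these two lattices are dual, so their covolumes multiply to one. The finite groups are read off from the complex:
\begin{align*}
H^2(K)&=\Xi\Big/\Big((1-g_1)\Xi+(1-g_2)\Xi+\sum_lN_l\Big)\,,\\
H^1(K)_{\rm tors}&=\left\{x\in\ft:\ (1-g_i)x\in\Xi\,,\ (1-\gamma_l)x\in N_l\right\}\big/\,\Xi\,.
\end{align*}
By Eq.~(\ref{reflection}), $H^2(K_1)$ is Pontryagin dual to $H^1(K_2)_{\rm tors}$, and $H^2(K_2)$ is dual to $H^1(K_1)_{\rm tors}$. This proves Eq.~(\ref{duality}). With Eq.~(\ref{ratios}) it gives $\tau(K_1)^2=\prod_l2/\alpha_l^2$.

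Only short roots contribute to this product, so it remains to count them. Define $h_s$ by
\begin{align}\label{hs}
\sum_{\alpha>0\ \rm short}(\alpha,x)^2=h_s\,(x,x)\,.
\end{align}
The divisors $\alpha(y)=0$ of the short positive roots add up to the class $h_s\omega_Y$. The map $Y\to\PG$ is doubly ramified along them, so their image is the zero set of a reduced polynomial of weighted degree $2h_s$. Evaluated on $s$, this polynomial is a section of a line bundle of degree $2h_sk$ with simple zeros. So exactly $2h_sk$ of the $\alpha_l$ are short. In the appendix we check that $h_s$ is the sum of the $m_i$ over the short simple roots. Hence
\begin{align}\label{fibrevolume}
\Vol(\text{fibre})=(4\pi^2A_E)^n\prod_{i=0}^r\left(\frac{\alpha_i^2}2\right)^{-km_i},
\end{align}
for every point of $B^\circ$.

\subsubsection{Volume of the Base}

The base metric is the $L^2$ metric on a space of holomorphic maps. For maps to projective space with the Fubini--Study metric, its volume was conjectured by Baptista and proved by Liu \cite{lumps}. Our target is a flat orbifold, and we use a direct argument with a continuous K\"ahler potential.

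Write $L=L_0\otimes\mathcal P$, where $\mathcal P$ is the Poincar\'e bundle on $\Pic^0C\times C$. Give $L_0$ any Hermitean metric. Give $\mathcal P$ the metric whose Chern form $\gamma$ is constant and has one leg along each factor, so that $\int\gamma^2=-2$. The spaces $H^0(C,L^m\otimes U_m)$ form vector bundles $\mathcal V_m$ on $\Pic^0C$. By the Grothendieck--Riemann--Roch theorem,
\begin{align}\label{Vm}
\operatorname{rank}\mathcal V_m&=r_mmk\,, & \deg\mathcal V_m&=\frac{r_mm^2}2\int\gamma^2=-r_mm^2\,.
\end{align}
The base $B$ is the quotient of $\bigoplus_m\mathcal V_m$, minus its zero section, by $\CC^*$ acting with weights $m$.

The punctured cone $\CC^{r+1}\setminus0$ is the quotient by $W$ of $\Theta^{-1}\to Y$ minus its zero section. The norm on $\Theta^{-1}$ descends to a continuous positive function $\rho$, which is homogeneous of degree one for the weighted action. The function $\log\rho^2$ is plurisubharmonic, and upstairs it satisfies $\d\d^c\log\rho^2=\omega_Y$, where $\d\d^c=\frac{\i}{2\pi}\partial\bar\partial$. Define
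\begin{align}
\psi(L,s)=\frac1{A_C}\int_C\log\rho(s(z))^2\;\omega_C\,,
\end{align}
using unitary frames of $L$. This function has four properties.
\begin{itemize}\setlength{\itemsep}{0cm}
\item It is plurisubharmonic. This holds for the integrand at each $z$, because $\mathcal P$ is flat along $\Pic^0C$.
\item It changes by $\log|c|^2$ under the action of $c\in\CC^*$.
\item It is continuous at every $s\ne0$, even if $s$ has zeros. Near such an $s$ the integrand is bounded above. Locally on $C$ it is bounded below by $m_i^{-1}\log|s_i(z)|^2-\text{const}$, for a component $s_i$ that does not vanish identically. By the Weierstrass preparation theorem these logarithms are uniformly integrable.
\item Over $B^\circ$ it satisfies $4\pi^2A_C\,\d\d^c\psi=\omega_{\rm base}$. There the integrand is smooth on the family of cameral covers, so we may differentiate under the integral. The curvature of $L$ drops out when multiplied by $\omega_C$, which leaves Eq.~(\ref{kaehlerforms}).
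\end{itemize}
Thus $\eta=\d\d^c\psi$ is a closed positive current on $B$ with continuous local potentials, in the class $\xi=c_1(\cO_B(1))$. For such a current, $\eta^n$ is a well-defined measure that gives no mass to proper analytic subsets and has total mass $\int_B\xi^n$ \cite{bt}. These statements are applied in orbifold charts. It follows that
\begin{align}
\Vol B^\circ=\frac{(4\pi^2A_C)^n}{n!}\int_B\xi^n\,.
\end{align}

The bundle $\bigoplus_m\mathcal V_m\otimes\cO_B(m)$ has rank $n$ and a tautological section without zeros. Its top Chern class vanishes, which means
\begin{align*}
\xi^n=-\xi^{n-1}\sum_m\frac{c_1(\mathcal V_m)}m\,.
\end{align*}
On a weighted projective fibre, $\xi^{n-1}$ integrates to the inverse of the product of the weights. With Eq.~(\ref{Vm}) we find
\begin{align}\label{basedegree}
\int_B\xi^n=\Big(\sum_mr_mm\Big)\prod_mm^{-r_mmk}=h\prod_{i=0}^rm_i^{-km_i}\,.
\end{align}

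\subsubsection{Small Instanton Numbers for $\mathsf{SU}(N)$}

Let $G=\mathsf{SU}(N)$ and $k>0$, with $(k,\nu)\ne(1,0)$. We show that a good pair still exists.

Here $\PG$ is the space of divisors of $N$ points on $\widehat E$ with sum zero. The $\zeta_{ij}$ act as translations by $N$-torsion points, and they glue the $\widehat E\times C_i$ to an Abelian surface $A\to C$. The bundle $\U(L)$ is the direct image of a line bundle $\mathcal N$ on $A$ that has degree $N$ on the fibres and $\chi(\mathcal N)=n>0$. So $\mathcal N$ is ample. A section $s$ defines a spectral curve $\Sigma\in|\mathcal N|$ of arithmetic genus $n+1$. It is good if $\Sigma$ is smooth and $\Sigma\to C$ has simple ramification points with distinct images.

The general $\Sigma$ is smooth unless $(A,\mathcal N)$ is a product of two polarised elliptic curves, one of them of degree one \cite{bl}. Since $E$ and $C$ are not isogenous, one factor would be $\widehat E$, which has degree $N$, and the other would be a section of $A\to C$. This would give $n=N$. It would also make the class of the $\zeta_{ij}$ trivial, because a section is a map from an unramified cover of $C$ to $\widehat E$ and hence constant. By the choice of $e_1$ in Section~\ref{shape}, this is the excluded case $k=1$, $\nu=0$.

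Let $n=1$. Then $\Sigma$ has genus two and total ramification two. It fails to be good only if it is branched over a single point. For fixed $C$ there are finitely many such covers of degree $N$, up to translation. We choose $E$ not isogenous to a factor of any of their Jacobians, and then $\Sigma$ is good.

Let $n\ge2$. The general $\Sigma$ is not hyperelliptic \cite{pirola}. Otherwise, since $|\mathcal N|$ has positive dimension, suitable translates would give a moving family of rational curves on the Kummer K3 surface of $A$, which is impossible.

The translates of the curves in $|\mathcal N|$ form a smooth family with tangent space $H^0(\Sigma,K_\Sigma)$. Near a ramification point, $\Sigma$ is a graph $z=\phi(\hat w)$, where $\hat w$ is a flat coordinate on $\widehat E$. A form $\kappa\in H^0(K_\Sigma)$ deforms it by $\delta\phi=\kappa/\d\hat w$. Suppose that the general curve had two ramification points with the same image. Then $\delta\phi$ would take the same value at both for every $\kappa$. Suppose instead that it had a higher ramification point. Then $\delta\phi'$ would vanish there for every $\kappa$. In either case the canonical map would fail to be an embedding, and $\Sigma$ would be hyperelliptic. So the general curve is good.

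\subsubsection{Assembling the Factors}

In all cases of the theorem, $B^\circ$ is not empty. The volume of $\M$ is the fibre volume (\ref{fibrevolume}) times the volume of $B^\circ$. With Eq.~(\ref{basedegree}) and $V=A_EA_C$,
\begin{align}
\Vol\M=\frac{(4\pi^2A_E)^n(4\pi^2A_C)^n}{n!}\;h\prod_{i=0}^r\left(\frac{m_i\alpha_i^2}2\right)^{-km_i}
=h\,\frac{(16\pi^4c_GV)^n}{n!}\,.
\end{align}
By Section~\ref{shape} this holds on every generic torus, which proves Eqs.~(\ref{volume}) and~(\ref{condensate}). We make no claim for non-generic tori, or for $k\le1$ when $G$ is not $\mathsf{SU}(N)$.

\appendix

\section{Conventions and Root Data}

Generators are Hermitean. For $\mathsf{SU}(N)$, $\tr$ is the trace in the fundamental representation, and $\lambda^a\lambda^a=2\tr\lambda\lambda$. We identify $\ft$ with its dual, so that $\alpha^\vee=2\alpha/\alpha^2$. The symbol $\d^2z$ denotes the area element of $C$.

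Taking the trace of Eq.~(\ref{hs}) gives $h_s=r^{-1}\sum_{\alpha>0\ \rm short}\alpha^2$. The groups $\mathsf{Spin}(2r+1)$, $\mathsf{Sp}(r)$ and $\mathsf F_4$ have $r$, $r(r-1)$ and $12$ short positive roots, with $\alpha^2=1$. The group $\mathsf G_2$ has three, with $\alpha^2=2/3$. This gives the column $h_s$ of the following table. In every row it equals the sum of the labels of the short simple roots.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|l|l|c|c}
$G$ & $h$ & $m_i$, long roots & $m_i$, short roots & $h_s$ & $c_G^{\,h}$\\\hline
$\mathsf{SU}(N)$ & $N$ & $1,\dots,1$ & none & $0$ & $1$\\
$\mathsf{Sp}(r)$ & $r+1$ & $1,1$ & $1,\dots,1$ & $r-1$ & $2^{r-1}$\\
$\mathsf{Spin}(2r+1)$ & $2r-1$ & $1,1,2,\dots,2$ & $1$ & $1$ & $2^{5-2r}$\\
$\mathsf{Spin}(2r)$ & $2r-2$ & $1,1,1,1,2,\dots,2$ & none & $0$ & $2^{6-2r}$\\
$\mathsf G_2$ & $4$ & $1,2$ & $1$ & $1$ & $2^{-2}\,3$\\
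$\mathsf F_4$ & $9$ & $1,2,3$ & $2,1$ & $3$ & $2^{-1}3^{-3}$\\
$\mathsf E_6$ & $12$ & $1,1,1,2,2,2,3$ & none & $0$ & $2^{-6}3^{-3}$\\
$\mathsf E_7$ & $18$ & $1,1,2,2,2,3,3,4$ & none & $0$ & $2^{-14}3^{-6}$\\
$\mathsf E_8$ & $30$ & $1,2,2,3,3,4,4,5,6$ & none & $0$ & $2^{-26}3^{-12}5^{-5}$
\end{tabular}
\end{center}

\end{document}
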